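\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\ba}{\mathbf{a}}
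\newcommand{\Oi}{O_\infty}

\title{Mode stability of topological stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Topological stars are explicit static solutions of the five-dimensional Einstein--Maxwell equations with neither horizons nor singularities. They depend on two radii $0<r_S<r_B$. We prove that they are mode stable if $r_B\leq 2r_S$ and have exactly one unstable mode otherwise. No symmetry is imposed on the perturbation, and any Chern--Simons coupling is allowed.
\end{abstract}

\maketitle

\section{Introduction}

On a five-dimensional manifold, the Einstein--Maxwell action
\[
\int\big(R_{\bg}-|\bF|^2\big)\,dV_{\bg},\qquad |\bF|^2=\bF_{\mu\nu}\bF^{\mu\nu},
\]
couples a Lorentzian metric $\bg$ to a closed two-form $\bF$. After adding a multiple of the Chern--Simons term, one obtains the field equations
\begin{equation}\label{eq:main}
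\Ric_{\mu\nu}=2\bF_{\mu\rho}\bF_\nu{}^\rho-\tfrac13|\bF|^2\bg_{\mu\nu},\qquad d\bF=0,\qquad d{\star}\bF=c\,\bF\wedge\bF,
\end{equation}
with $c\in\R$. The case $c=0$ is Einstein--Maxwell theory, and a particular non-zero value gives the bosonic part of minimal supergravity. In a spacetime asymptotic to $\R^{1,3}\times\Sp^1$, the circle may close off smoothly in the interior and form a Kaluza--Klein bubble. The positive mass theorem fails for such spacetimes \cite{Wit82,BriHor91}, and the static vacuum bubble is unstable \cite{GPY82}.

Here we study bubbles that carry magnetic flux. For $0<r_S<r_B$ and any $c$, the system \eqref{eq:main} has the explicit solution
\begin{equation}\label{eq:star}
\bg=-f_S\,dt^2+f_B\,dy^2+\frac{dr^2}{f_Sf_B}+r^2d\Omega^2,\qquad \bF=P\operatorname{vol}_{\Sp^2},
\end{equation}
where
\[
f_S=1-\frac{r_S}{r},\qquad f_B=1-\frac{r_B}{r},\qquad P^2=\frac34r_Sr_B.
\]
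Bah and Heidmann \cite{BahHei21} named it the \emph{topological star} and proposed it as a simple horizonless model for black hole microstates. Stotyn and Mann \cite{StoMan11} and Bah, Dey and Heidmann \cite{BDH22} argued, by analytic continuation from magnetic black strings, that it is stable for $r_B<2r_S$. For spherically symmetric perturbations, Bena, Di Russo, Morales and Ruip\'erez \cite{BDMR24} gave an analytic argument for stability in this range and found the instability for $r_B>2r_S$ numerically; see also \cite{BBS25}.

Less is known without spherical symmetry. For perturbations independent of $y$ there is strong numerical evidence of stability \cite{BDMR24,DMP24,DMP25}, and Giorgi and Grassi \cite[Proposition D.1]{GioGra26} proved mode stability for one of the two odd-parity subsystems. Non-spherical perturbations that depend on $y$ were left as an open problem by Dima, Melis and Pani \cite[\S V]{DMP25}. We treat all perturbations at once and prove that the solution \eqref{eq:star} is \emph{mode stable} exactly when $r_B\leq 2r_S$.

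\section{The stability problem}

\subsection{The background}
We let $y$ have period $2\pi/\kappa$, where
\[
\kappa=\frac{\sqrt{r_B-r_S}}{2r_B^{3/2}}.
\]
Then $\bg=-N^2dt^2+g$ with $N=\sqrt{f_S}$, and $g$ is a smooth complete metric on $\Sigma=\R^2\times\Sp^2$. The polar angle on $\R^2$ is $\kappa y$, and the sphere $B=\{r=r_B\}$ is called the \emph{bolt}. The function $N$ is bounded above and below by positive constants. We write $F$ for $\bF$ regarded as a form on $\Sigma$, and we note that $R_g=|F|^2=2P^2/r^4$.

Let $\cH$ be the space of tensor fields on $\Sigma$ for which
\[
\|h\|_{\cH}^2=\int_\Sigma\big(|\nabla h|^2+r^{-2}|h|^2\big)\,dV_g
\]
is finite. If $\chi_R(r)$ is a standard cut-off at radius $R$, then $\chi_Rh\to h$ in $\cH$. We write $h=\Oi(r^{-a})$ if $h$ is smooth and $|\nabla^jh|=O(r^{-a-j})$ for all $j$, and we fix
\[
q=\tfrac34.
\]
The coefficient of $\ep^j$ in a Taylor expansion is denoted by $[\,\cdot\,]_j$.

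The group $SO(3)\times U(1)$ acts on $\Sigma$ and preserves the background. Its real isotypic components are labelled by integers $\ell,n\geq0$. A field in such a component is said to be of \emph{type} $(\ell,n)$. It is built from spherical harmonics of degree $\ell$ and satisfies $\Lie_{\partial_y}^2h=-n^2\kappa^2h$. The component of type $(0,0)$ is the average over the group, and we denote it by $\bar h$.

\subsection{Linear perturbations}
We write a perturbation of \eqref{eq:star} with fixed magnetic charge as
\[
\bh=-2N^2\nu\,dt^2+2\beta_i\,dx^idt+h,\qquad \bff=d\ba,\qquad \ba=a_0\,dt+a,
\]
where $\nu,\beta,h,a_0,a$ are time-dependent fields on $\Sigma$. A smooth solution of the linearization of \eqref{eq:main} has \emph{finite energy} if these five fields belong to $C^\infty(\R;\cH)$ and $\partial_th,\partial_ta\in C^\infty(\R;L^2)$. Every smooth vector field $X$ on spacetime gives the solution $(\Lie_X\bg,\Lie_X\bF)$, which is called \emph{pure gauge}.

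\subsection{Mode stability}
A \emph{growing mode} is a smooth complex solution $(\bh,\bff)$ of the linearized equations such that
\[
\Lie_{\partial_t}(\bh,\bff)=\la(\bh,\bff),\qquad\Re\la>0,
\]
and whose components at $t=0$ belong to $H^1(\Sigma)$. Since $\bff$ is closed, we may take $\ba=\la^{-1}i_{\partial_t}\bff$. Hence a growing mode has fixed charge and finite energy.

\begin{definition}
The topological star is \emph{mode stable} if every growing mode is pure gauge.
\end{definition}

\noindent Our result is the following.

\begin{thm}\label{thm:main}
Let $0<r_S<r_B$ and $c\in\R$.
\begin{enumerate}
\item If $r_B\leq2r_S$, the topological star \eqref{eq:star} is mode stable.
\item If $r_B>2r_S$, there is a growing mode that is not pure gauge. It has $\la>0$, is of type $(0,0)$, and is unique up to constant multiples and pure gauge solutions.
\end{enumerate}
\end{thm}

For $r_B\leq 2r_S$ we also obtain a bound, uniform in time, for every finite energy solution (Corollary \ref{cor:bound}). We make no claim about decay or nonlinear stability.

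The proof does not decouple the linearized equations. It uses the canonical energy, in the spirit of Hollands and Wald \cite{HolWal13}, and its splitting into a kinetic and a potential part, as in Prabhu and Wald \cite{PraWal15}. The difficulty is the sign of the potential part. We foliate $\Sigma$ by the hypersurfaces $y=\mathrm{const}$, which meet at the bolt and are conformal to static slices of a four-dimensional black hole. This decomposition, with its area term at the bolt, is familiar from Euclidean black hole thermodynamics \cite{WhiYor88,BTZ94,Rea01,Mar22}. On each slice we use a linearized form of the monotonicity argument of Geroch \cite{Ger73} and Jang \cite{Jan79}. It leaves a negative term at the bolt. The main point is that the variation from slice to slice produces the same term with the opposite sign and with a factor $n^2$.

\section{The conserved energy}

\subsection{The quadratic action}
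The linearized second fundamental form and electric field of the slices $t=\mathrm{const}$ are
\[
k=\frac{1}{2N}(\partial_th-\Lie_\beta g),\qquad E=\frac1N(\partial_ta-da_0-i_\beta F).
\]
By the ADM decomposition, the linearized equations are the Euler--Lagrange equations of
\begin{equation}\label{eq:action}
\int\big(\cK(k,E)-Q(h,a,\nu)\big)\,dt+c'\int F\wedge\ba\wedge d\ba,
\end{equation}
where $c'$ is a fixed multiple of $c$ and
\begin{align*}
\cK(k,E)&=\int_\Sigma N\big(|k|^2-(\tr k)^2+2|E|^2\big)\,dV_g,\\
Q(h,a,\nu)&=-\int_\Sigma\Big[Ne^{\ep\nu}\big(R_{g+\ep h}-|F+\ep\,da|^2_{g+\ep h}\big)\,dV_{g+\ep h}\Big]_2.
\end{align*}
The form $Q$ is first defined for compactly supported fields. After an integration by parts it contains only first derivatives. Since $F$, $\nabla N$ and the curvature are $O(r^{-2})$, it extends continuously to $\cH$.

Variation of $\nu$ gives the linearized Hamiltonian constraint
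\begin{equation}\label{eq:constraint}
\Phi(h,a):=\big[R_{g+\ep h}-|F+\ep\,da|^2_{g+\ep h}\big]_1=0.
\end{equation}
When it holds, $Q$ is independent of $\nu$. We call $\cU(h,a)=Q(h,a,0)$ the \emph{potential energy} and $\cK$ the \emph{kinetic energy}.

Suppose that $(h,a)=\Oi(r^{-q})$ satisfies \eqref{eq:constraint}. Then
\begin{equation}\label{eq:U}
\cU(h,a)=-\int_\Sigma N\big[R_{g_\ep}-|F_\ep|^2_{g_\ep}\big]_2\,dV_g
\end{equation}
for every smooth family
\[
g_\ep=g+\ep h+\ep^2h_2+\dots,\qquad F_\ep=F+\ep\,da+\ep^2da_2+\dots
\]
with $(h_2,a_2)=\Oi(r^{-2q})$. Indeed, the background is a critical point of the action. Hence $N\Phi(h_2,a_2)$ is a divergence, and its flux through $r=R$ is $O(R^{1-2q})$. Pulling the family back by the flow of a vector field $\xi=\Oi(r^{1-q})$, we see that adding $(\Lie_\xi g,i_\xi F)$ to $(h,a)$ does not change $\cU$.

\begin{lem}\label{lem:conservation}
For a finite energy solution, $\mathcal E=\cK+\cU$ is independent of $t$.
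\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(\R)$ be a function of $t$. In \eqref{eq:action} we use the variation
\[
\delta(h,a,\nu)=\chi\,\partial_t(h,a,\nu),\qquad\delta(\beta,a_0)=\partial_t(\chi\beta,\chi a_0).
\]
This is allowed, since we can multiply it by $\chi_R$ and let $R\to\infty$. We have $\delta(k,E)=\partial_t(\chi k,\chi E)$, so the first integral varies by $\int\chi'(\cK+\cU)\,dt$.

With $X=\chi\partial_t$ we have $\delta\ba=i_Xd\ba+d(\chi a_0)$. The second term varies by $2c'\int F\wedge\delta\ba\wedge d\ba$. This vanishes by Stokes' theorem and because
\[
2F\wedge i_Xd\ba\wedge d\ba=i_X(F\wedge d\ba\wedge d\ba)=0
\]
in five dimensions. Thus $\int\chi'\mathcal E\,dt=0$ for every $\chi$.
\end{proof}

\subsection{The kinetic energy}
For a function $T$ on $\Sigma$, put $X=N^2\nabla T$ and
\[
k_T=\frac{1}{2N}\Lie_Xg=N\nabla^2T+dN\otimes dT+dT\otimes dN,\qquad E_T=\frac1Ni_XF.
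\]
These are the values of $k$ and $E$ for the pure gauge solution generated by $T\partial_t$.

\begin{lem}\label{lem:kinetic}
For a finite energy solution, at each time,
\begin{equation}\label{eq:Kinf}
\cK(k,E)=\inf_{T\in C_c^\infty(\Sigma)}\int_\Sigma N\big(|k+k_T|^2+2|E+E_T|^2\big)\,dV_g.
\end{equation}
\end{lem}

\begin{proof}
Variation of $\beta$ in \eqref{eq:action} shows that the pair $(k,E)$ of any solution is $\cK$-orthogonal to $(k_T,E_T)$. This applies in particular to $(k_T,E_T)$ itself. Therefore
\[
\cK(k,E)=\cK(k+k_T,E+E_T),
\]
and it suffices to make $\tr(k+k_T)$ arbitrarily small in $L^2$.

We have $N\tr k_T=\dv(N^2\nabla T)$. A function $\psi\in L^2$ orthogonal to all such expressions is smooth and solves $\dv(N^2\nabla\psi)=0$. Then
\[
\int N^2\chi_R^2|\nabla\psi|^2\leq4\int N^2|\nabla\chi_R|^2\psi^2\to0.
\]
Thus $\psi$ is constant, and so it is zero. The functions $\tr k_T$ are therefore dense in $L^2$.
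\end{proof}

\subsection{Growing modes}
For complex fields we define each quadratic form as the sum of its values on the real and imaginary parts.

\begin{prop}\label{prop:gauge}
A growing mode with $\cU(h,a)\geq0$ is pure gauge.
\end{prop}

\begin{proof}
The energy is both constant and proportional to $e^{2t\Re\la}$, so it vanishes. Lemma \ref{lem:kinetic} gives $\cK=0$. Hence at $t=0$ there are $T_j\in C_c^\infty$ with $(k_{T_j},E_{T_j})\to-(k,E)$ in $L^2$.

On $\Omega=\{r<R\}$ the kernel of $T\mapsto k_T$ consists of the constants. Indeed, if $k_T=0$, then $N^2\nabla T$ is a Killing field and preserves $R_g=2P^2/r^4$. Thus $\partial_rT=0$, so $T$ is a function on $\Sp^2$. It is harmonic because $\tr k_T=0$.

The estimate $\|T\|_{H^2(\Omega)}\lesssim\|k_T\|_{L^2(\Omega)}+\|T\|_{H^1(\Omega)}$ and Rellich's theorem now show that $T_j$ converges in $H^2_{\mathrm{loc}}$ modulo constants. The limit $T$ satisfies $(k_T,E_T)=-(k,E)$, and it is smooth by elliptic regularity.

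After adding the solution generated by $e^{\la t}T\partial_t$, we have $k=0$ and $E=0$, that is,
\[
\la h=\Lie_\beta g,\qquad\la a=i_\beta F+da_0.
\]
We subtract the solution generated by $\la^{-1}\beta$ and obtain $h=0$, $\beta=0$ and $\bff=0$. The spatial components of the linearized Einstein equations now say that the variation of $N^{-1}\nabla^2N$ vanishes, which is the equation $k_\nu=0$. Hence $\nu$ depends only on $t$, and the remaining perturbation is generated by $\la^{-1}\nu\,\partial_t$.
\end{proof}

\section{The problem on a black hole slice}\label{sec:slice}

\subsection{Decomposition along the circle}
For the moment, let $g$ be any metric, $N$ any positive function and $F$ any two-form on an open subset of $\Sigma\setminus B$. Put $u=\log N$ and $\hat g=Ng$. With respect to $\hat g$, let the level sets of $y$ have induced metric $\sigma$, connection $D$, lapse $\alpha$, unit normal $\mathsf n$ and second fundamental form $K$. We have
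\begin{align*}
R_g&=N\big(R_{\hat g}+3\Delta_{\hat g}u-\tfrac32|du|^2_{\hat g}\big),\\
R_{\hat g}&=R_\sigma-|K|^2+(\tr K)^2-2\dv_{\hat g}\big((\tr K)\mathsf n+D\log\alpha\big).
\end{align*}
Consequently,
\begin{multline}\label{eq:ADM}
-N\big(R_g-|F|_g^2\big)\,dV_g=\Big(|K|^2-(\tr K)^2+\tfrac32(\mathsf nu)^2+2e^u|i_{\mathsf n}F|^2\\
-C+\dv_{\hat g}\Xi\Big)\,\alpha\,dy\,dV_\sigma,
\end{multline}
where
\[
C=R_\sigma-\tfrac32|Du|^2-e^u|F|_\sigma^2,\qquad
\Xi=2(\tr K)\mathsf n+2D\log\alpha-3\nabla^{\hat g}u.
\]
In $C$, the form $F$ is restricted to the level set.

We now return to the background, for which $\hat g=\alpha^2dy^2+\sigma$ with
\begin{equation}\label{eq:slice}
\sigma=\frac{dr^2}{\alpha^2}+e^wd\Omega^2,\qquad u=\tfrac12\log f_S,\qquad\alpha^2=e^uf_B,\qquad e^w=e^ur^2.
\end{equation}
Let $s$ be the $\sigma$-distance from the bolt. Each level set of $y$ closes up to a copy of $Y=[0,\infty)_s\times\Sp^2$. The function $r$ is smooth and even in $s$, and $\alpha=\kappa s+O(s^3)$. Primes denote $r$-derivatives, so that $\partial_s=\alpha\partial_r$. We set
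\[
p=\alpha^2e^w=(r-r_S)(r-r_B)
\]
and record the identities
\begin{equation}\label{eq:identities}
\begin{gathered}
u'=\frac{r_S}{2r(r-r_S)},\qquad w'=\frac{4r-3r_S}{2r(r-r_S)},\\
w''+\tfrac12w'^2=-\tfrac32u'^2,\qquad3(pu')'=\frac{2P^2}{r^2}.
\end{gathered}
\end{equation}

A perturbation of $(\sigma,u,F)$ is a triple $z=(\tau,Z,b)$ with $\delta\sigma=\tau$, $\delta u=Z$ and $\delta F=db$. All fields on $Y$ are taken to be smooth up to $\partial Y$. For a vector field $\xi$ on $Y$, not necessarily tangent to $\partial Y$, we write $z_\xi=(\Lie_\xi\sigma,\xi u,i_\xi F)$.

By \eqref{eq:ADM}, the background is a critical point of $\int\alpha C\,dV_\sigma$ under interior variations of $(\alpha,\sigma,u,F)$. Therefore $C=0$, $\delta C(z_\xi)=0$, and
\begin{equation}\label{eq:firstlaw}
\alpha\,\delta C(z)=\dv\Theta(z),
\end{equation}
where
\[
\Theta(z)^i=\alpha\big(D_j\tau^{ij}-D^i\tr\tau\big)-\tau^{ij}D_j\alpha+(\tr\tau)D^i\alpha-3\alpha ZD^iu-4\alpha e^uF^{ij}b_j.
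\]

Let $\gamma=e^wd\Omega^2$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\partial Y,\gamma)$. The boundary is totally geodesic. Its Jacobi operator
\[
J=-\Delta_\gamma-\Ric_\sigma(\partial_s,\partial_s)=-\Delta_\gamma+\kappa w'(r_B)
\]
is positive. The linearized mean curvature of $\partial Y$ with respect to $\partial_s$ is
\begin{equation}\label{eq:theta}
\theta(z)=\tfrac12\partial_s\tr_\gamma\tau-\dv_\gamma\tau(\partial_s,\cdot).
\end{equation}
We define $\eta(z)=J^{-1}\theta(z)$. In particular, $\eta(z_\xi)$ is the normal component $\xi^s|_{\partial Y}$.

\subsection{A Penrose-type inequality}
Let $z=\Oi(r^{-q})$ satisfy $\delta C(z)=0$. We choose a family $(\sigma_\ep,u_\ep,F_\ep)$ tangent to $z$ whose second-order term is a triple in $\Oi(r^{-2q})$, and we define
\[
\cP(z)=-\int_Y\alpha\,[C(\sigma_\ep,u_\ep,F_\ep)]_2\,dV_\sigma-2\kappa\big[\operatorname{Area}_{\sigma_\ep}(\partial Y)\big]_2.
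\]
On $\partial Y$ we have $\Theta^s=\kappa\tr_\gamma\tau$. Hence \eqref{eq:firstlaw}, applied to the second-order term, shows that $\cP(z)$ does not depend on the family.

\begin{lem}\label{lem:penrose}
Let $z=\Oi(r^{-q})$ have degree $\ell$ and satisfy $\delta C(z)=0$. If $\ell=0$, assume also that $\tr_\gamma\tau=0$ on $\partial Y$. Then
\[
\cP(z)\geq-\kappa\langle\eta(z),J\eta(z)\rangle.
\]
\end{lem}

\begin{proof}
\emph{Step 1: choice of gauge.} We look for $\xi=\zeta\partial_s+\xi^\top=\Oi(r^{1-q})$, of degree $\ell$, such that the metric component of $z+z_\xi$ has no mixed terms and does not change the area form of the spheres. Let a ring mark operators on the unit sphere, and let $\tau_s$ be the tangential part of $\tau(\partial_s,\cdot)$. The conditions are
\begin{equation}\label{eq:gauge}
e^w\partial_s\xi^\top+\mathring\nabla\zeta=-\tau_s,\qquad w_s\zeta+\mathring{\dv}\,\xi^\top=-\tfrac12\tr_\gamma\tau.
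\end{equation}
Note that $w_s=\alpha w'$ has a simple zero at $s=0$ and is positive for $s>0$. If $\ell=0$, we take $\xi^\top=0$ and $\zeta=-\tr_\gamma\tau/(2w_s)$, which is smooth by assumption.

If $\ell\geq1$, eliminating $\xi^\top$ gives
\[
\partial_s(w_s\zeta)+\ell(\ell+1)e^{-w}\zeta=f,\qquad
f=e^{-w}\mathring{\dv}\,\tau_s-\tfrac12\partial_s\tr_\gamma\tau=\Oi(r^{-1-q}).
\]
We take
\[
\zeta=\frac{1}{w_sG}\int_0^sGf\,ds,\qquad\text{where}\quad\frac{\partial_sG}{G}=\frac{\ell(\ell+1)}{e^ww_s}.
\]
Near $s=0$, the function $G$ is a positive power of $s$ times a smooth positive function, so $\zeta$ is smooth. At infinity $G\simeq r^{\ell(\ell+1)/2}$. Since $\ell(\ell+1)/2>q$, we get $\zeta=\Oi(r^{1-q})$. We define $\xi^\top$ by integrating the first equation in \eqref{eq:gauge} from infinity. The two sides of the second equation have the same $s$-derivative and tend to zero, so they agree.

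\emph{Step 2: change of $\cP$.} By \eqref{eq:theta} we have $\theta(z+z_\xi)=0$, so $\zeta=-\eta(z)$ on $\partial Y$. Extend the family smoothly across $\partial Y$ and pull it back by the time-$\ep$ flow of $\xi$. This does not change $[C]_2$ on $Y$, because $[C]_0=[C]_1=0$ there. By the variation formulas for the area of a minimal surface, $[\operatorname{Area}]_2$ changes by
\[
\langle\zeta,\theta(z)\rangle+\tfrac12\langle\zeta,J\zeta\rangle=-\tfrac12\langle\eta(z),J\eta(z)\rangle.
\]
Therefore $\cP(z)=\cP(z+z_\xi)-\kappa\langle\eta(z),J\eta(z)\rangle$. It remains to prove that $\cP(z)\geq0$ when $z$ is in the gauge of Step 1.

\emph{Step 3: the monotonicity formula.} Put $m=-\tau(\partial_s,\partial_s)$. We use the family
\[
\sigma_\ep=\frac{dr^2}{\mu}+\gamma_\ep,\qquad\mu=\alpha^2e^{\ep m},\qquad U=u+\ep Z,\qquad F_\ep=F+\ep\,db,
\]
where $\gamma_\ep=\gamma\exp(\ep\gamma^{-1}\tau|_{T\Sp^2})$ has area form $e^wd\Omega$. The area of $\partial Y$ is then constant. The spheres have mean curvature $\sqrt\mu\,w'$. If $A$ is their trace-free second fundamental form, then
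\[
R_{\sigma_\ep}=R_{\gamma_\ep}-|A|^2-\tfrac32\mu w'^2-\mu'w'-2\mu w''-2\sqrt\mu\,\Delta_{\gamma_\ep}\mu^{-1/2}.
\]
The Gauss--Bonnet theorem and \eqref{eq:identities} give
\begin{multline}\label{eq:geroch}
-\int_{\Sp^2}e^wC\,d\Omega=-8\pi+\int_{\Sp^2}\Big\{(e^w\mu w')'+\tfrac32e^w\mu\,(U'^2-u'^2)\\
+e^w\Big(\tfrac12|\nabla^{\gamma_\ep}\log\mu|^2+\tfrac32|\nabla^{\gamma_\ep}U|^2+|A|^2+e^U|F_\ep|^2\Big)\Big\}\,d\Omega.
\end{multline}
Write the restriction of $F_\ep$ to the spheres as $P(1+\ep\vartheta)\operatorname{vol}_{\Sp^2}$. The other components of $F_\ep$, as well as $A$, are $O(\ep)$, so they contribute non-negative terms at second order. Without these terms, the coefficient of $\ep^2$ in the braces is
\begin{multline}\label{eq:second}
\tfrac12(pw'm^2)'+\tfrac32p\,(Z'^2+2u'mZ')+\tfrac12|\mathring\nabla m|^2+\tfrac32|\mathring\nabla Z|^2\\
+\frac{P^2}{r^2}\big(2(\vartheta+Z)^2-Z^2\big).
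\end{multline}
Since $\alpha\,dV_\sigma=e^w\,dr\,d\Omega$, the integral of \eqref{eq:second} with respect to $dr\,d\Omega$ is a lower bound for $\cP(z)$.

\smallskip
\noindent\textbf{Case $\ell\geq1$.} The first term integrates to zero, because $pw'$ vanishes at $r_B$ and $pw'm^2=O(r^{1-2q})$. Since $\ell(\ell+1)\geq2$, completing the square in $Z'$ yields
\[
\cP(z)\geq\int_{r_B}^\infty\!\!\int_{\Sp^2}\Big\{\big(1-\tfrac32pu'^2\big)m^2+\Big(3-\frac{P^2}{r^2}\Big)Z^2\Big\}\,d\Omega\,dr.
\]
This is non-negative, as
\[
pu'^2=\frac{r_S^2(r-r_B)}{4r^2(r-r_S)}\leq\frac14,\qquad\frac{P^2}{r^2}\leq\frac34.
\]

\noindent\textbf{Case $\ell=0$.} Here $db=0$ and $A=0$. By \eqref{eq:geroch} and \eqref{eq:identities}, the equation $\delta C(z)=0$ reads
\begin{equation}\label{eq:radialconstraint}
\big(p\,(w'm+3u'Z)\big)'=0.
\end{equation}
The expression being differentiated vanishes at $r_B$, so $m=-3u'Z/w'$. Substituting this in \eqref{eq:second}, we obtain the pointwise identity
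\begin{equation}\label{eq:radialsecond}
-e^w[C]_2=\tfrac32\big(pZ'^2+WZ^2\big),
\end{equation}
where
\begin{equation}\label{eq:W}
W=3\Big(\frac{pu'^2}{w'}\Big)'+\frac{2P^2}{3r^2}=\frac{2r_S(4r_B-3r_S)}{(4r-3r_S)^2}.
\end{equation}
Since $W>0$, the proof is complete.
\end{proof}

\subsection{Variation from slice to slice}
Let $V=(K,\varpi,E)$ consist of a symmetric two-tensor, a function and a one-form on $Y$. We associate to it the perturbation $z_V=(2\alpha K,\alpha\varpi,\alpha E)$ and the quadratic form
\[
\cT(V)=\int_Y\alpha\Big(|K|^2-(\tr K)^2+\tfrac32\varpi^2+2e^u|E|^2\Big)\,dV_\sigma.
\]
If $K^\circ$ is the trace-free part of $K$, the expression in parentheses equals
\begin{equation}\label{eq:Tintegrand}
|K^\circ|^2+2e^u|E|^2-\tfrac23\big(\tr K-\tfrac32\varpi\big)\big(\tr K+\tfrac32\varpi\big).
\end{equation}

\begin{lem}\label{lem:T}
Let $V=\Oi(r^{-q})$ have degree $\ell$ and satisfy $\delta C(z_V)=0$. Assume that $K^\circ$, $E$ and $\tr K-\frac32\varpi$ decrease rapidly, together with their derivatives. Then
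\[
\cT(V)\geq\kappa^{-1}\langle\eta(z_V),J\eta(z_V)\rangle.
\]
\end{lem}

\begin{proof}
For a function $\psi=\Oi(r^{-q})$ on $Y$, let
\[
X=\alpha D\psi-\psi D\alpha=\alpha^2D(\psi/\alpha),\qquad V_\psi=\alpha^{-1}\big(\tfrac12\Lie_X\sigma,\,Xu,\,i_XF\big).
\]
The first component of $V_\psi$ is $D^2\psi-\alpha^{-1}\psi D^2\alpha$. Since $\alpha^{-1}D^2\alpha$ and $\alpha^{-1}Du$ are smooth and $i_{D\alpha}F=0$, the triple $V_\psi$ is smooth on $Y$, and it is $\Oi(r^{-2-q})$. Moreover, $z_{V_\psi}=z_X$, and $X=-\kappa\psi\,\partial_s$ on $\partial Y$.

Put
\[
\Pi=K-(\tr K)\sigma,\qquad M^i=D_j\Pi^{ij}-\tfrac32\varpi D^iu-2e^uF^{ij}E_j.
\]
Substitution gives $\Theta(z_V)=2\alpha^2M$. Hence $\dv(\alpha^2M)=0$ by \eqref{eq:firstlaw}, and
\[
\int_YX\cdot M=\int_Y\dv(\alpha\psi M)=0.
\]
Here and below, the boundary terms at $r=R$ are $O(R^{1-2q})$. It follows that
\begin{align*}
\cT(V,V_\psi)&=\int_Y\big(\Pi^{ij}D_iX_j+\tfrac32\varpi Xu+2e^uX_iF^{ij}E_j\big)\\
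&=-\int_{\partial Y}\Pi(\partial_s,X)=-\kappa\langle\psi,\tr_\gamma K\rangle=-\langle\psi,\theta(z_V)\rangle,
\end{align*}
where the last step uses \eqref{eq:theta}. The same computation applies with $V_\psi$ in place of $V$, and $\theta(z_X)=-\kappa J\psi$. Thus
\begin{equation}\label{eq:Tshift}
\cT(V+V_\psi)=\cT(V)-2\langle\psi,J\eta(z_V)\rangle+\kappa\langle\psi,J\psi\rangle.
\end{equation}

We now choose $\psi$ so that
\[
\alpha^{-1}e^{3u/2}\dv\big(e^{-3u/2}\alpha^2D(\psi/\alpha)\big)=-\big(\tr K-\tfrac32\varpi\big),\qquad
\psi|_{\partial Y}=\kappa^{-1}\eta(z_V).
\]
The operator on the left is
\[
\Delta_\sigma-\tfrac32Du\cdot D-\tfrac12\Big((\alpha^2)''+\big(w'-\tfrac32u'\big)(\alpha^2)'\Big).
\]
If $\psi=\Oi(r^{-q})$ solves the homogeneous Dirichlet problem, then $\psi/\alpha$ is smooth, and an integration by parts shows that it vanishes. Lemma \ref{lem:ode} therefore provides the required solution.

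With this choice, $\tr K-\frac32\varpi$ vanishes for $V+V_\psi$. Hence $\cT(V+V_\psi)\geq0$ by \eqref{eq:Tintegrand}, and \eqref{eq:Tshift} gives the claim.
\end{proof}

\section{Positivity of the potential energy}

The two inequalities of \S\ref{sec:slice} combine to give the following.

\begin{thm}\label{thm:positive}
Let $0<r_S<r_B$. If $(h,a)\in\cH$ is smooth, satisfies \eqref{eq:constraint} and has zero average, then $\cU(h,a)\geq0$.
\end{thm}

\noindent In view of Proposition \ref{prop:gauge}, this reduces Theorem \ref{thm:main} to perturbations of type $(0,0)$. We begin by simplifying the behavior at infinity and at the bolt.

\begin{lem}\label{lem:dense}
Every smooth solution $(h,a)\in\cH$ of \eqref{eq:constraint} of type $(\ell,n)$ is a limit in $\cH$ of smooth solutions of the same type with the following property.
\begin{itemize}
\item[(i)] For large $r$ we have $a=0$ and $h=\phi g$, where $\phi=\Oi(r^{-1})$. If $n\neq0$, then $\phi$ and its derivatives decrease exponentially.
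\end{itemize}
By adding $(\Lie_\xi g,i_\xi F)$ for a compactly supported $\xi$ of the same type, one can further arrange that
\begin{itemize}
\item[(ii)] $h(\partial_r,\cdot)=0$ near the bolt.
\end{itemize}
\end{lem}

\begin{proof}
The operator $\Phi$ is bounded from $\cH$ to its dual. Hence $e_R=\Phi(\chi_Rh,\chi_Ra)$ is compactly supported and tends to zero in the dual norm. Since $R_g=|F|^2$, we have
\[
\Phi(\phi g,0)=-3\Delta_g\phi+|F|^2\phi.
\]
This operator is coercive on $\cH$ by Hardy's inequality. Thus $\Phi(\phi_Rg,0)=-e_R$ has a unique solution $\phi_R\in\cH$. It is smooth, has type $(\ell,n)$ and tends to zero in $\cH$.

For large $r$, the coefficients of $\phi_R$ solve a homogeneous ordinary differential equation. If $n=0$, its solutions behave like $r^\ell$ and $r^{-\ell-1}$. If $n\neq0$, they grow or decay exponentially. Only the decaying ones lie in $\cH$, so $(\chi_Rh+\phi_Rg,\chi_Ra)$ satisfies (i).

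For (ii), let $g_\ep=g+\ep h$. Choose isometries $I_\ep$ from the $g$-normal bundle of $B$ to the $g_\ep$-normal bundle, depending smoothly on $\ep$, with $I_0=\mathrm{id}$. Near $B$, use the normal exponential maps to define
\[
\varphi_\ep=\exp^{g_\ep}\circ I_\ep\circ(\exp^g)^{-1}.
\]
By the Gauss lemma, $(\varphi_\ep^*g_\ep)(\partial_r,\cdot)=g(\partial_r,\cdot)$. Thus $\xi=\partial_\ep\varphi_\ep|_{\ep=0}$ achieves (ii). We multiply it by a radial cut-off and project it onto type $(\ell,n)$. This preserves (ii), because the condition is invariant under the group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
The form $\cU$ is bounded on $\cH$ and invariant, so different types are $\cU$-orthogonal. We may therefore assume that $(h,a)$ has type $(\ell,n)\neq(0,0)$ and satisfies (i) and (ii).

\emph{Step 1: choice of the lapse.} Let $\nu$ be a smooth function on $\Sp^1\times Y$, which need not be smooth on $\Sigma$. Put
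\[
g_\ep=g+\ep h,\qquad F_\ep=F+\ep\,da,\qquad N_\ep=Ne^{\ep\nu}.
\]
By \eqref{eq:constraint} and \eqref{eq:U}, for every such $\nu$,
\begin{equation}\label{eq:Unu}
\cU(h,a)=-\int_{\Sigma\setminus B}\big[N_\ep\big(R_{g_\ep}-|F_\ep|^2\big)\,dV_{g_\ep}\big]_2.
\end{equation}
The fields $\hat g_\ep=N_\ep g_\ep$, $u_\ep=\log N_\ep$ and $F_\ep$ induce on each slice the perturbation
\[
z(y)=z_0(y)+(\nu\sigma,\nu,0),\qquad z_0=(Nh|_Y,0,a|_Y).
\]
Using $C=0$, one finds
\[
\delta C(\nu\sigma,\nu,0)=-2e^{-3u/2}\dv\big(e^{3u/2}D\nu\big),\qquad\theta(\nu\sigma,\nu,0)=\partial_s\nu.
\]
By integration by parts, the homogeneous Dirichlet and Neumann problems for this operator have only the zero solution in $\Oi(r^{-q})$. So Lemma \ref{lem:ode} gives, on each slice, a unique $\nu=\Oi(r^{-q})$ with $\delta C(z)=0$ and
\begin{equation}\label{eq:bc}
\theta(z)=0\quad\text{if }n=0,\qquad\qquad\nu|_{\partial Y}=0\quad\text{if }n\geq1.
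\end{equation}
By linearity, $z(y)$ has degree $\ell$ and is a combination of $\cos n\kappa y$ and $\sin n\kappa y$.

\emph{Step 2: the hypotheses of Lemmas \ref{lem:penrose} and \ref{lem:T}.} All slices have the same boundary $B$, so the tangential part of $z_0$ on $\partial Y$ is independent of $y$. If $n\geq1$, it must therefore vanish. Together with (ii) and \eqref{eq:bc}, this shows that $\tau=0$ and $Z=0$ on $\partial Y$ for $n\geq1$. Since $\ell=0$ forces $n\geq1$, Lemma \ref{lem:penrose} applies to $z(y)$.

Let $V(y)$ be the linearization of the triple $(K,\mathsf nu,i_{\mathsf n}F)$ in \eqref{eq:ADM}. Let $\hat\beta$ be the linearized shift, that is, the vector field $\sigma$-dual to $Nh(\partial_y,\cdot)|_Y$. Then
\begin{equation}\label{eq:velocity}
z_V=\partial_yz-z_{\hat\beta}-\big(0,0,d(a(\partial_y))\big),
\end{equation}
and so $\delta C(z_V)=0$.

By (ii), $h(X,\cdot)=0$ for all vectors $X$ normal to $B$. Hence $\hat\beta=O(s^2)$. The last component of $z_V$ is $i_{\partial_y}da-i_{\hat\beta}F=O(s)$, and $\partial_y\tau$, $\partial_yZ$ vanish on $\partial Y$ for every $n$. Thus $z_V$ vanishes on $\partial Y$, which means that $V$ is smooth on $Y$.

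For large $r$, property (i) gives
\[
V=\alpha^{-1}\big(\tfrac12\partial_y(\phi+\nu)\,\sigma,\ \partial_y\nu,\ 0\big).
\]
There $K^\circ=0$, $E=0$, and $\tr K-\frac32\varpi=\frac32\alpha^{-1}\partial_y\phi$ decreases rapidly. So Lemma \ref{lem:T} applies to $V(y)$. Writing $\eta=\eta(z(y))$, we obtain from \eqref{eq:velocity} that
\begin{equation}\label{eq:etaV}
\eta(z_V)=\partial_y\eta.
\end{equation}

\emph{Step 3: splitting of $\cU$.} We insert \eqref{eq:ADM} in \eqref{eq:Unu} and integrate over $r_1<r<r_2$. For $r$ close to $r_B$, and also for $r$ large, $\partial_r$ is $\hat g_\ep$-orthogonal to the level sets of $r$. Hence $\mathsf n$ is tangent to them. If $\mathsf e$ is the unit vector in the direction of $\partial_r$, the flux of $\Xi$ through such a level set is
\[
\int_0^{2\pi/\kappa}\!\!\int_{\Sp^2}\big(2\,\mathsf e(\alpha_\ep)-3\alpha_\ep\,\mathsf e(u_\ep)\big)\,dA_{\sigma_\ep}\,dy.
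\]
At $r=r_2$, the coefficient of $\ep^2$ in this expression is $O(r_2^{1-2q})$.

Near the bolt the integrand is smooth in $(\ep,s)$ up to $s=0$, where $\alpha_\ep=0$ and $\mathsf e(\alpha_\ep)=\kappa$. Indeed, $g_\ep$ agrees with $g$ on the normal planes of $B$, and the conformal factor rescales $\alpha_\ep$ and $\mathsf e$ by reciprocal amounts. So the flux at $r=r_1$ tends to $2\kappa\int\operatorname{Area}_{\sigma_\ep}(\partial Y)\,dy$, together with its $\ep$-derivatives. Letting $r_1\to r_B$ and $r_2\to\infty$, we conclude that
\[
\cU(h,a)=\int_0^{2\pi/\kappa}\big(\cT(V(y))+\cP(z(y))\big)\,dy.
\]

\emph{Step 4: conclusion.} Lemmas \ref{lem:penrose} and \ref{lem:T} and the identity \eqref{eq:etaV} give
\begin{align*}
\cU(h,a)&\geq\int_0^{2\pi/\kappa}\big(\kappa^{-1}\langle\partial_y\eta,J\partial_y\eta\rangle-\kappa\langle\eta,J\eta\rangle\big)\,dy\\
&=\kappa\,(n^2-1)\int_0^{2\pi/\kappa}\langle\eta,J\eta\rangle\,dy.
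\end{align*}
For $n\geq1$ this is non-negative because $J>0$. For $n=0$ it vanishes by \eqref{eq:bc}.
\end{proof}

\section{Case $\ell=n=0$}

The threshold $r_B=2r_S$ comes from the invariant perturbations. Their mode equation \eqref{eq:master} is known: it is equivalent to the $y$-independent case of \cite[(4.2)]{BDMR24}. We derive it here because we also need the potential energy and the exact number of unstable modes.

Let $v,\tilde w,\tilde\alpha,\tilde W$ be obtained from $u,w,\alpha,W$ by interchanging $r_S$ and $r_B$. Thus
\[
v=\tfrac12\log f_B,\qquad e^{\tilde w}=e^vr^2,\qquad\tilde\alpha^2=e^vf_S,\qquad\tilde W=\frac{2r_B(4r_S-3r_B)}{(4r-3r_B)^2}.
\]
The identities \eqref{eq:identities} and \eqref{eq:geroch}, and the passage from them to \eqref{eq:radialconstraint}--\eqref{eq:W}, are local. They remain valid on $r>r_B$ after this interchange. We consider the metrics
\begin{equation}\label{eq:ansatz}
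e^{2U}dy^2+e^{-U}\Big(-e^{2\Lambda}\mu\,dt^2+\frac{dr^2}{\mu}+e^{\tilde w}d\Omega^2\Big),
\end{equation}
with $U=v+\ep Z$, $\mu=\tilde\alpha^2e^{\ep m}$ and $\Lambda=\ep\omega$. For $\ep=0$ this is \eqref{eq:star}.

An invariant symmetric tensor on $\Sigma$ has the form
\[
h=h_{yy}\,dy^2+2h_{ry}\,dr\,dy+h_{rr}\,dr^2+h_\Omega\,d\Omega^2.
\]
It is smooth if and only if $h_{yy}/g_{yy}$, $h_{rr}/g_{rr}$, $h_{ry}/f_B$ and $h_\Omega$ are smooth functions of $r\in[r_B,\infty)$ and the first two agree at $r_B$. We define
\[
Z(h)=\frac{2rh_{yy}-r_Br^{-2}h_\Omega}{4r-3r_B}.
\]
This function is unchanged by gauge transformations generated by invariant vector fields.

A smooth radial multiple of $\partial_y$ removes $h_{ry}$. The smooth vector field
\begin{equation}\label{eq:arealgauge}
-\frac{1}{\tilde w'}\Big(\frac{h_{yy}}{2f_B}+\frac{h_\Omega}{r^2}\Big)\partial_r
\end{equation}
then makes $h$ tangent to the spatial part of \eqref{eq:ansatz}, with $Z=Z(h)$. The smoothness condition at the bolt becomes
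\begin{equation}\label{eq:nocone}
m+3Z=0\quad\text{at }r=r_B.
\end{equation}
Under this condition, \eqref{eq:ansatz} is smooth for every $\ep$.

\begin{lem}\label{lem:invariant}
If $(h,a)\in\cH$ is smooth and satisfies \eqref{eq:constraint}, then
\[
\cU(h,a)\geq\frac{12\pi^2}{\kappa}\,\mathfrak q\big(Z(\bar h)\big),\qquad\mathfrak q(Z)=\int_{r_B}^\infty\big(pZ'^2+\tilde WZ^2\big)\,dr.
\]
\end{lem}

\begin{proof}
By Theorem \ref{thm:positive} we may assume that $(h,a)$ is invariant. The map $h\mapsto Z(h)$ is bounded from $\cH$ to the space with squared norm $\int(pZ'^2+Z^2)\,dr$. By Lemma \ref{lem:dense} we may therefore assume property (i). The gauge vector fields above are then $\Oi(r^{1-q})$. So we can evaluate \eqref{eq:U} on the spatial part $g_\ep$ of \eqref{eq:ansatz}.

The form $da$ has no angular components, and the warped product formula gives
\[
R_{g_\ep}-|F+\ep\,da|^2=e^U\,C\big(\mu^{-1}dr^2+e^{\tilde w}d\Omega^2,U,F\big)-\ep^2|da|^2.
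\]
By \eqref{eq:radialconstraint}, the constraint says that $p(\tilde w'm+3v'Z)$ is constant. Both $p\tilde w'$ and $pv'$ equal $(r_B-r_S)/2$ at $r_B$, so the constant vanishes by \eqref{eq:nocone}. Hence $m=-3v'Z/\tilde w'$, and \eqref{eq:radialsecond} applies. Since $Ne^v\,dV_g=e^{\tilde w}dr\,d\Omega\,dy$, we find
\[
\cU(h,a)=\frac{12\pi^2}{\kappa}\,\mathfrak q(Z)+\int_\Sigma N|da|^2\,dV_g.\qedhere
\]
\end{proof}

Let $L$ be the self-adjoint operator in $L^2((r_B,\infty),r^2f_S^{-1}dr)$ associated with the closure of $\mathfrak q$ on $C_c^\infty[r_B,\infty)$.

\begin{lem}\label{lem:sturm}
If $r_B\leq2r_S$, then $\mathfrak q\geq0$. If $r_B>2r_S$, then $L$ has exactly one negative eigenvalue $-\la_0^2$, where $\la_0>0$, and it is simple. Its eigenfunction is analytic at $r_B$ and decreases exponentially.
\end{lem}

\begin{proof}
The equation $(pZ')'=\tilde WZ$ has the explicit solution
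\[
Z_0(r)=2r_S-r_B-\frac{r_B(4r_S-3r_B)}{4r-3r_B}.
\]
It is strictly monotone or constant, with $Z_0(r_B)=2(r_B-r_S)>0$ and $Z_0(\infty)=2r_S-r_B$. If $r_B\leq2r_S$, it has no zeros. For $Z\in C_c^\infty[r_B,\infty)$ we then have
\begin{equation}\label{eq:factor}
\mathfrak q(Z)=\int_{r_B}^\infty pZ_0^2\,\big((Z/Z_0)'\big)^2\,dr\geq0.
\end{equation}
Cutting off extends the inequality to all smooth $Z$ with $\int(pZ'^2+Z^2)\,dr<\infty$.

If $r_B>2r_S$, then $Z_0$ has one simple zero $r_0$, and \eqref{eq:factor} holds whenever $Z(r_0)=0$. So $\mathfrak q$ has at most one negative direction. The function $Z_0\mathbf 1_{\{r<r_0\}}$ has $\mathfrak q=0$ but is not a weak solution, so $\mathfrak q$ does take negative values. The potential $r^{-2}f_S\tilde W$ is bounded and tends to zero. Hence the essential spectrum lies in $[0,\infty)$, and there is exactly one negative eigenvalue, counted with multiplicity.

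The Frobenius indices at $r_B$ are $0,0$, and the logarithmic solution is not in the form domain. At infinity, the square integrable solution decreases exponentially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $r_B\leq2r_S$, then $\cU\geq0$ by Lemmas \ref{lem:invariant} and \ref{lem:sturm}. Proposition \ref{prop:gauge} gives the first statement.

Now let $r_B>2r_S$. For the metric \eqref{eq:ansatz} with $\bF=F$, the Maxwell equations hold identically. In terms of the four-dimensional metric $\tilde\bg$ in parentheses, the Einstein equations become
\[
\widetilde{\Ric}_{\mu\nu}=\tfrac32\partial_\mu U\partial_\nu U+2e^U\big(F_{\mu\rho}F_\nu{}^\rho-\tfrac14|F|^2\tilde\bg_{\mu\nu}\big),\qquad3\,\Box_{\tilde\bg}U=e^U|F|^2.
\]
The $tr$ component, the difference of the mixed $rr$ and $tt$ components, the angular component and the scalar equation read
\begin{gather*}
\tilde w'\mu_t=-3\mu U_tU',\qquad\tilde w'\Lambda'=\tfrac32\big(U'^2-v'^2+e^{-2\Lambda}\mu^{-2}U_t^2\big),\\
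e^{-\Lambda}\big(e^{\Lambda+\tilde w}\mu\tilde w'\big)'=2-2P^2e^{U-\tilde w},\\
e^{-\Lambda}\big(e^{\Lambda+\tilde w}\mu U'\big)'-e^{\tilde w-\Lambda}\big(e^{-\Lambda}\mu^{-1}U_t\big)_t=\tfrac23P^2e^{U-\tilde w}.
\end{gather*}
The one remaining component follows from these by the Bianchi identity, since $\tilde w'\neq0$. The same holds after linearization.

For time dependence $e^{\la t}$ with $\la\neq0$, the first two equations linearize to
\begin{equation}\label{eq:reconstruct}
m=-\frac{3v'}{\tilde w'}Z,\qquad\omega'=\frac{3v'}{\tilde w'}Z',\qquad\text{where}\quad\frac{v'}{\tilde w'}=\frac{r_B}{4r-3r_B}.
\end{equation}
The third becomes $(p\tilde w'm)'+p\tilde w'\omega'=-2P^2r^{-2}Z$, which follows from \eqref{eq:reconstruct} and \eqref{eq:identities}. The fourth becomes
\[
(pZ')'+(pv'm)'+pv'\omega'-\la^2r^2f_S^{-1}Z=\tfrac23P^2r^{-2}Z.
\]
By \eqref{eq:reconstruct} and \eqref{eq:W}, this is
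\begin{equation}\label{eq:master}
-(pZ')'+\tilde WZ=-\la^2\frac{r^2}{f_S}Z.
\end{equation}

Take $\la=\la_0$ and let $Z$ be the eigenfunction from Lemma \ref{lem:sturm}. Define $m$ and $\omega$ by \eqref{eq:reconstruct}, with $\omega(\infty)=0$. Condition \eqref{eq:nocone} holds, so we obtain a smooth, exponentially decreasing growing mode $(\bh_*,0)$. If it were pure gauge, we could average the generating vector field over the group and conclude that $Z=0$. Hence it is not pure gauge.

Finally, let $(\bh,\bff)$ be any growing mode. Its average is again a growing mode. The average of $\bff$ has no angular components, so it drops out of the linearized Einstein equations. The part of $\bar\bh$ that is even under $y\mapsto-y$ therefore solves these equations by itself. The vector field \eqref{eq:arealgauge}, followed by a multiple of $\partial_t$ that removes the $tr$ component, makes it tangent to \eqref{eq:ansatz}.

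Thus $Z(\bar h)$ solves \eqref{eq:master}. It is smooth at $r_B$, and it lies in the form domain of $L$ because $h\in H^1$. Since $L$ is self-adjoint and $\Re\la>0$, either $Z(\bar h)=0$, or $\la=\la_0$ and $Z(\bar h)$ is a multiple of the eigenfunction. In the second case we subtract a multiple of $(\bh_*,0)$ to achieve $Z(\bar h)=0$. Then $\cU\geq0$ by Lemma \ref{lem:invariant}, and the resulting mode is pure gauge by Proposition \ref{prop:gauge}.
\end{proof}

Lemmas \ref{lem:conservation}, \ref{lem:kinetic}, \ref{lem:invariant} and \ref{lem:sturm} also give a bound for solutions that are not modes.

\begin{cor}\label{cor:bound}
Let $r_S<r_B\leq2r_S$. For every finite energy solution, both $\cK$ and $\cU$ are non-negative, and for all $t\in\R$,
\[
\inf_{T\in C_c^\infty(\Sigma)}\int_\Sigma N\big(|k(t)+k_T|^2+2|E(t)+E_T|^2\big)\,dV_g\leq\mathcal E(0).
\]
\end{cor}

\section{Appendix}

\subsection{Boundary value problems on the slice}
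Let
\[
\mathcal A=\Delta_\sigma+c_1Du\cdot D+c_0(r),
\]
where $c_1$ is a constant, and $c_0$ is smooth on $[r_B,\infty)$, analytic in $1/r$ at infinity and $O(r^{-3})$.

\begin{lem}\label{lem:ode}
Suppose that the homogeneous Dirichlet \emph{(}respectively Neumann\emph{)} problem for $\mathcal A$ on $Y$ has only the zero solution in $\Oi(r^{-q})$. Let $f=\Oi(r^{-2-q})$ and the Dirichlet \emph{(}respectively Neumann\emph{)} data have degree $\ell$. Then $\mathcal A\psi=f$ has a unique solution $\psi=\Oi(r^{-q})$ with these data, and it has degree $\ell$.
\end{lem}

\begin{proof}
For each spherical harmonic of degree $\ell$ we obtain an ordinary differential equation. As an equation in $s$, it is regular on $[0,\infty)$. At $r=\infty$ it has a regular singular point, with solutions $\psi_+\simeq r^\ell$ and $\psi_-\simeq r^{-\ell-1}$ whose Wronskian is comparable to $r^{-2}$. Variation of constants gives, for large $r$, a particular solution
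\[
\psi_+\int_r^\infty\psi_-\tilde f\,dr+\psi_-\int_{r_1}^r\psi_+\tilde f\,dr,\qquad\tilde f=\Oi(r^{-q}).
\]
It is $\Oi(r^{-q})$ because $-\ell-1<-q<\ell$, and it extends smoothly to $s=0$. By hypothesis, the relevant boundary value of $\psi_-$ is non-zero. Adding a multiple of $\psi_-$ therefore produces the prescribed data.
\end{proof}

\end{document}
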